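\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\riem}{\operatorname{Riem}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\weyl}{\operatorname{W}}
\newcommand{\bach}{\operatorname{B}}
\newcommand{\WW}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Almost Bach-flat metrics on closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

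\begin{abstract}
We show that every closed four-manifold carries metrics of constant scalar curvature $-1$ whose Bach tensor is arbitrarily small, both uniformly and in the conformally invariant $L^1$ norm, and whose Weyl energy is arbitrarily close to its infimum. The same holds with any prescribed scalar, or scalar-Bach, curvature that is negative somewhere.
\end{abstract}

\maketitle

\section{Introduction}

The curvature of a Riemannian four-manifold $(M,g)$ splits as
\[
\riem_g=\weyl_g+\frac12\,\mathring{\ricc}_g\KN g+\frac{S_g}{24}\,g\KN g
\]
into the contributions of the \emph{Weyl tensor}, the \emph{trace-free Ricci tensor} and the \emph{scalar curvature}. Some conditions on these pieces, such as $S_g>0$ or $\weyl_g\equiv0$, severely restrict a closed manifold. Others can always be achieved. Aubin \cite{Aubin} constructed metrics with $S_g\equiv-1$ on all closed manifolds of dimension at least three. Kazdan and Warner \cite{KW} replaced $-1$ by any function that is negative somewhere, and Lohkamp \cite{Lohkamp} obtained negative Ricci curvature. Seshadri \cite{Seshadri} in dimension four, and Catino \cite{Catino} in general, found metrics with $S_g<0$ and $|\weyl_g|<\eps|S_g|$.

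Our subject is the \emph{Bach tensor} of a four-manifold,
\[
B_{ij}=W_{ikjl,lk}+\frac12R_{kl}W_{ikjl}.
\]
Up to a constant factor it is the gradient of the Weyl functional, for which we write
\[
\WW(g)=\int_M|\weyl_g|_g^2\,dV_g,\qquad \WW(M)=\inf_g\WW(g).
\]
It is trace-free, divergence-free and conformally covariant, and it vanishes for metrics that are locally conformal to Einstein metrics \cite{Besse}. It is not known whether every closed four-manifold admits a \emph{Bach-flat} metric; see \cite{AndersonCan} for a study of minimizing sequences for $\WW$.

Several weaker conditions are unobstructed. Catino, Dameno and Mastrolia \cite{CDM} constructed metrics with nowhere vanishing Bach tensor, and Branca and Dameno \cite{BD} used them to find weak Bach-parallel metrics. The result closest to ours is due to Branca, Catino and Dameno \cite{BCD}: for every $t\in\RR$, every closed four-manifold has a metric with
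\begin{equation}\label{e-bcd}
S_g+t|\bach_g|_g^{\frac12}\equiv-1,
\end{equation}
and hence one with $S_g<0$ and $|\bach_g|_g<\eps S_g^2$. This is a relative estimate. It allows $|\bach_g|$ to be large wherever $|S_g|$ is large, and it gives no bound on the conformal invariant $\int_M|\bach_g|\,dV_g$.

We prove that the Bach tensor itself can be made small.

\begin{theorem}\label{t-main}
Let $M$ be a smooth, closed, connected four-manifold, let $t\in\RR$, and let $f\in C^\infty(M)$ be negative at some point. For every $\eps>0$ there is a smooth Riemannian metric $g$ such that
\[
S_g+t|\bach_g|_g^{\frac12}=f\quad\text{and}\quad 0<|\bach_g|_g<\eps\quad\text{on }M,
\]
and
\[
\int_M|\bach_g|_g\,dV_g<\eps,\qquad \WW(g)<\WW(M)+\eps.
\]
\end{theorem}

For $f\equiv-1$ the first equation is \eqref{e-bcd}. To the best of our knowledge, each of the three $\eps$-bounds is new, even in that case. We single out two consequences.

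\begin{cor}\label{c-main}
For every $\eps>0$, every closed connected four-manifold admits
\begin{enumerate}
\item a metric with $S_g\equiv-1$ and $\|\bach_g\|_{L^p}<\eps$ for all $1\le p\le\infty$;
\item a metric of unit volume with $|\bach_g|_g$ equal to a constant smaller than $\eps$.
\end{enumerate}
Both can be chosen with $\WW(g)<\WW(M)+\eps$.
\end{cor}

Thus no obstruction to Bach-flatness can take the form of a positive lower bound for a scale-invariant $L^p$ norm of $\bach_g$. The situation for the Weyl tensor is different, since $\WW(g)\ge48\pi^2|\operatorname{sign}(M)|$ on oriented manifolds. The assumption on $f$ cannot be dropped (Remark \ref{r-sharp}). We do not claim that (1) and (2) hold for one and the same metric, or that our metrics converge as $\eps\to0$.

The proof does not use Aubin's deformation or the results of \cite{BCD}. It has three ingredients.

First, we find a minimizing sequence for $\WW$ along which $\int_M|\bach|\,dV\to0$ (Section \ref{s-min}). This comes from Ekeland's principle \cite{Ekeland}, applied after a gauge fixing and a reduction of Lyapunov--Schmidt type. We work in uniformly local norms, so that no constant depends on the geometry of the sequence.

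Second, we construct metrics on $\Sph^4$ with $S\le-c_0<0$ and arbitrarily small Bach tensor, by closing the cusps of Ivan\v si\'c's hyperbolic link complement \cite{Iv1,Iv2} (Section \ref{s-sphere}). Closing cusps with toral black hole metrics is an idea of Anderson \cite{AndersonDehn}, whose Einstein fillings require long meridians. Our meridians are dictated by the topology of $\Sph^4$. We continue the black hole through its conformal infinity, and then move slowly along the circle of Kasner metrics to a region where the meridian can be lengthened at will.

Third, we attach these spheres at a fine net of points of $M$, in the spirit of Lohkamp's covering construction \cite{Lohkamp}. The maximum principle then forces the conformal factor of the metric with $S\equiv-1$ to be large, and this makes its Bach tensor uniformly small (Section \ref{s-proof}).

\section{The scalar-Bach curvature}\label{s-conf}

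Fix $t\in\RR$. Following \cite{BCD}, which adapts a construction of Gursky \cite{Gursky}, we call $F_g=S_g+t|\bach_g|_g^{1/2}$ the \emph{scalar-Bach curvature}. If $\tilde g=u^2g$, then
\begin{equation}\label{e-conf}
S_{\tilde g}=u^{-3}(-6\Delta u+S_gu),\qquad
|\bach_{\tilde g}|_{\tilde g}=u^{-4}|\bach_g|_g,\qquad
F_{\tilde g}=u^{-3}(-6\Delta u+F_gu).
\end{equation}
In particular $\int_M|\bach_g|\,dV_g$, like $\WW(g)$, depends only on the conformal class. Moreover, $S_{\tilde g}\equiv-1$ if and only if $6\Delta u-S_gu=u^3$.

\begin{lemma}\label{l-comp}
Let $u>0$ and $v$ be $C^2$ near a point $p$, with $6\Delta u-Su=u^3$ and $6\Delta v-Sv\ge v^3$ at $p$. If $v/u$ has a local maximum at $p$, then $v(p)\le u(p)$.
\end{lemma}

\begin{proof}
Suppose that $\theta=v(p)/u(p)>1$. The function $v-\theta u$ has a local maximum, equal to zero, at $p$. Hence $v^3\le6\Delta v-Sv\le\theta u^3=\theta^{-2}v^3$ at $p$, which is absurd.
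\end{proof}

The function $F_g$ is smooth when $\bach_g$ has no zeros. We need a density version of the existence theorem of \cite{CDM}.

\begin{lemma}\label{l-generic}
On a closed four-manifold, the metrics with nowhere vanishing Bach tensor are $C^\infty$-dense.
\end{lemma}

\begin{proof}
The Bach tensor defines a section of a rank $9$ vector bundle over the space of $4$-jets of metrics, whose fibre consists of the trace-free symmetric tensors. Take normal coordinates at $p$, a unit covector $\xi$, and a constant trace-free $k$ with $k(\xi,\cdot)=0$. Adding $\xi(x)^4k$ to $g$ preserves the $3$-jet at $p$ and changes $\bach(p)$ by a fixed nonzero multiple of $k$. As $\xi$ varies, such tensors $k$ span the fibre, since they include all $e_1\otimes e_1-e_2\otimes e_2$ with $e_1,e_2$ orthonormal. So the jets with $\bach=0$ form a submanifold of codimension $9>4$. By Thom's jet transversality theorem, the $4$-jet of a generic metric avoids it.
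\end{proof}

The next lemma is proved by the method of Kazdan and Warner \cite{KW}.

\begin{lemma}\label{l-kw}
Let $M$ be closed and connected, and let $f\in C^\infty(M)$ take a value $-a<0$. Suppose that $|\bach_g|>0$ and $-2\le F_g\le-\frac12$ on $M$. Then there is a smooth metric $\tilde g$, isometric to a metric in $[g]$, with
\[
F_{\tilde g}=f,\qquad \sup|\bach_{\tilde g}|\le64a^2\sup|\bach_g|.
\]
\end{lemma}

\begin{proof}
The constants $(2a)^{-1/2}$ and $(2/a)^{1/2}$ are a subsolution and a supersolution of $-6\Delta u+F_gu=-au^3$. Hence there is a smooth solution $u\ge(2a)^{-1/2}$, and $g_1=u^2g$ has $F_{g_1}\equiv-a$.

The map $v\mapsto v^{-3}(-6\Delta_{g_1}v-av)$, from a neighbourhood of $1$ in $W^{2,5}$ to $L^5$, has the invertible differential $-6\Delta_{g_1}+2a$ at $v=1$. So every function $L^5$-close to $-a$ is the image of some $v\ge\frac12$. Since $M$ is connected, there are diffeomorphisms $\Phi$ mapping all of $M$, except a set of arbitrarily small measure, into an arbitrarily small ball around a point where $f=-a$. Thus $f\circ\Phi$ can be made $L^5$-close to $-a$. The corresponding $v$ is smooth by elliptic regularity, and $\tilde g=(\Phi^{-1})^*(v^2g_1)$ has the required properties by \eqref{e-conf}.
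\end{proof}

\section{Closing hyperbolic cusps}\label{s-sphere}

The goal of this section is the following result.

\begin{prop}\label{p-sphere}
There are constants $c_0>0$ and $R\in(0,1)$ with the following property. For every $\delta>0$ there is a smooth metric $g_\delta$ on the standard $\Sph^4$ such that
\[
S_{g_\delta}\le-c_0,\qquad
\sup|\bach_{g_\delta}|+\int_{\Sph^4}|\bach_{g_\delta}|\,dV_{g_\delta}+\WW(g_\delta)\le\delta,
\]
and $(\Sph^4,g_\delta)$ contains an isometric copy of the hyperbolic ball $\{y\in\RR^4:|y|<R\}$ with metric $4(1-|y|^2)^{-2}|dy|^2$.
\end{prop}

The topological input is due to Ivan\v si\'c. The manifold is constructed in \cite{Iv1}, and the smooth structure of its filling is identified in \cite{Iv2}.

\begin{theorem}[Ivan\v si\'c]\label{t-iv}
There is a complete hyperbolic four-manifold of finite volume that is diffeomorphic to the complement of five disjoint tori in the standard smooth $\Sph^4$.
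\end{theorem}

The five cusps have cross-section $T^3$. The sphere is recovered by truncating each cusp and attaching $D^2\times T^2$, so that $\partial D^2$ represents a certain primitive class, the \emph{meridian}. The diffeomorphism type of such a filling depends only on these classes (see \cite[\S8.3]{GS}).

On the product of an interval with $T^3=\RR^3/\ZZ^3$, consider the metrics
\begin{equation}\label{e-diag}
ds^2+\sum_{i=1}^3\ell_i(s)^2dx_i^2 .
\end{equation}
We call $a=(a_1,a_2,a_3)$, where $a_i=-\ell_i'/\ell_i$, the \emph{profile}. It determines the $\ell_i$ up to constant factors, and so it determines the local geometry. In the obvious orthonormal frame, the components of $\riem$ and $\bach$ are universal polynomials in $a,a',a'',a'''$, and
\begin{equation}\label{e-scal}
S=2\sum a_i'-\sum a_i^2-\Big(\sum a_i\Big)^2.
\end{equation}
The volume of the cross-section has logarithmic derivative $-\sum a_i$. The following profiles are Bach-flat.

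\smallskip
(a) The constant profile $(1,1,1)$ is the hyperbolic cusp, with $S=-12$.

\smallskip
(b) The profile $(q,1,1)$, with $q=(1+e^s)^{-1}$, corresponds to $\ell_1=1+e^{-s}$ and $\ell_2=\ell_3=e^{-s}$. Multiplying the metric by $e^{2s}$ and setting $\varrho=1+e^s$ gives the flat metric $d\varrho^2+\varrho^2dx_1^2+dx_2^2+dx_3^2$. By \eqref{e-scal}, $S=-6-6q$. With all its derivatives, this profile tends to $(1,1,1)$ as $s\to-\infty$ and to $k_0=(0,1,1)$ as $s\to+\infty$.

\smallskip
(c) Let $a$ be a constant on the circle $\mathcal K=\{\sum a_i=\sum a_i^2=2\}$. Multiplying the metric by $e^{2s}$ and setting $\varrho=e^s$ gives $d\varrho^2+\sum\varrho^{2p_i}dx_i^2$, with $p_i=1-a_i$. Since $\sum p_i=\sum p_i^2=1$, this is a Ricci-flat Kasner metric. By \eqref{e-scal}, the original metric has $S=-6$. The circle $\mathcal K$ contains $k_0$ and $k_1=(\frac43,\frac13,\frac13)$.

\smallskip
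A fourth model closes the end.

\begin{lemma}\label{l-cap}
There is a smooth Bach-flat metric on $\RR^2\times T^2$, with bounded curvature, which off the core $\{0\}\times T^2$ has the form \eqref{e-diag} with $s\in(-\infty,0)$. The $x_1$-circles bound discs, and $\ell_2,\ell_3$ may be multiplied by arbitrary positive constants. For some $c>0$ it satisfies $S\le-c$ and $\sum a_i\ge c$. Its profile tends to $k_1$, with all derivatives, as $s\to-\infty$.
\end{lemma}

\begin{proof}
Let $P(z)=1+z^3$ for $z\ge-1$, let $\theta=\frac{4\pi}3x_1$, and set
\[
G=\frac{dz^2}{P}+P\,d\theta^2+\alpha_2^2dx_2^2+\alpha_3^2dx_3^2,\qquad \alpha_2,\alpha_3>0.
\]
Since $\theta$ has period $4\pi/P'(-1)$, this is a smooth metric on $\RR^2\times T^2$, and $z$ is a smooth function there. Where $z\ne0$, the substitution $\varrho=1/z$ gives
\[
z^{-2}G=\frac{d\varrho^2}{\varrho^2+\varrho^{-1}}+(\varrho^2+\varrho^{-1})\,d\theta^2+\varrho^2(\alpha_2^2dx_2^2+\alpha_3^2dx_3^2).
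\]
This is the toral black hole metric, which is Einstein (see \cite{AndersonDehn}). By continuity, $G$ is Bach-flat everywhere.

Choose a smooth function $\varphi>0$ on $[-1,\infty)$ such that
\[
\varphi=1\ \text{ on }[-1,1],\qquad \varphi'\ge-\frac{3\varphi}{2z}\ \text{ on }[1,\infty),\qquad \varphi=\frac1{2z}\ \text{ for large }z.
\]
This is possible because the middle condition allows $\log(z\varphi)$ to decrease with slope $-\frac12$ as a function of $\log z$. Let $u>0$ solve $u'=\varphi u$, normalized by $u=\frac32z^{1/2}$ for large $z$. The required metric is $u^2G$, with $s=-\int_{-1}^zuP^{-1/2}dz$.

Indeed, $S_G=-P''=-6z$ and $\Delta_Gu=(Pu')'$, so \eqref{e-conf} gives
\[
S_{u^2G}=-6u^{-2}\big(P\varphi'+P\varphi^2+3z^2\varphi+z\big).
\]
On $[-1,1]$ the bracket equals $(1+z)+z^2(3+z)>0$. On $[1,\infty)$ we have $P\le2z^3$, so $P\varphi'\ge-3z^2\varphi$ and the bracket is again positive. The profile is
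\[
a_2=a_3=\frac{\sqrt P}{u}\,\varphi>0,\qquad a_1=a_2+\frac{3z^2}{2u\sqrt P}>0,
\]
and $a_1\to\infty$ at the core. For large $z$, with $\omega=(1+z^{-3})^{1/2}$, we find
\[
a=\Big(\frac\omega3+\frac1\omega,\ \frac\omega3,\ \frac\omega3\Big),\qquad \frac{d}{ds}z^{-3}=2\omega z^{-3}.
\]
Thus $a\to k_1$ with all derivatives. In particular $S\to-6$ and $\sum a_i\to2$, and the uniform bounds follow by compactness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-sphere}]
We modify each cusp of the manifold of Theorem \ref{t-iv}. Write the cusp as $ds^2+e^{-2s}\gamma_0$ on $[0,\infty)\times\RR^3/\ZZ^3$, where $\gamma_0$ has constant coefficients and the $x_1$-circle is the meridian. Let $\delta$ be small and $s_0$ large. The constants $c,C>0$ below depend on neither of them.

Fix a smooth path $\gamma_\nu$, $\nu\in[0,1]$, of metrics with constant coefficients from $\gamma_0$ to $\sum dx_i^2$, constant near its ends. On $s_0\le s\le s_0+1/\delta$ we use the metric $ds^2+e^{-2s}\gamma_{\delta(s-s_0)}$. Locally, after a linear change of the $x_i$, it is $C\delta$-close in $C^4$ to the hyperbolic metric. It ends in the form \eqref{e-diag}, with profile $(1,1,1)$.

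We continue it by concatenating suitable translates of the following four profiles.
\begin{enumerate}
\item The profile (b), cut off to the constants $(1,1,1)$ and $k_0$ at its two ends, in places where it is $\delta$-close to them in $C^3$.
\item The profile $k_0-(\delta\psi(s),0,0)$ on an interval of suitable length. Here $\psi\ge0$ has compact support in the interior of the interval, and $\|\psi\|_{C^3}\le1$. The number $\int\psi\,ds\ge0$ can be prescribed arbitrarily.
\item The profile $k(\delta s)$, $0\le s\le1/\delta$, where $k:[0,1]\to\mathcal K$ is a fixed smooth path from $k_0$ to $k_1$, constant near its ends.
\item The profile of Lemma \ref{l-cap}, cut off to the constant $k_1$ in a place where it is $\delta$-close to $k_1$ in $C^3$.
\end{enumerate}

Fix a level of the last piece beyond the cutoff. To close the end smoothly with the metric of Lemma \ref{l-cap}, we must match the three lengths $\ell_i$ at that level. The lengths $\ell_2,\ell_3$ are matched by the choice of $\alpha_2,\alpha_3$. The length $\ell_1$ must take a prescribed value $\ell_*$, which depends only on $\delta$. Its actual value is
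\[
A_\delta\,e^{-s_0}\exp\Big(\delta\int\psi\,ds\Big),
\]
where $A_\delta>0$ is independent of $s_0$ and $\psi$. For every sufficiently large $s_0$ we have $A_\delta e^{-s_0}<\ell_*$, so we can choose $\psi$ to achieve equality. The meridians now bound discs, and we have obtained a smooth metric on $\Sph^4$.

In (1)--(4), the $3$-jet of the profile at each point either belongs to the metric of Lemma \ref{l-cap}, or is $C\delta$-close to the $3$-jet of one of the profiles (a), (b), (c). The latter jets form a bounded set. Hence, for small $\delta$, on the whole modified region
\[
|\bach|\le C\delta,\qquad |\riem|\le C,\qquad S\le-c.
\]
Moreover, the volume of the cross-section decreases with logarithmic derivative at most $-c$. So the modified region has volume at most $Ce^{-3s_0}$, however long it is.

Outside this region the metric is hyperbolic, and it contains a fixed ball. Therefore $\int|\bach|\,dV+\WW\le Ce^{-3s_0}$. It remains to take $s_0$ large and to rename $\delta$.
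\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

\subsection*{Step 1}
We start from the following result, which is proved in Section \ref{s-min}.

\begin{prop}\label{p-min}
On every closed four-manifold $M$ there are smooth metrics $g_j$ such that
\[
\WW(g_j)\to\WW(M)\qquad\text{and}\qquad\int_M|\bach_{g_j}|\,dV_{g_j}\to0.
\]
\end{prop}

Given $\eta>0$, fix a metric $g_0$ with $\WW(g_0)<\WW(M)+\eta/2$ and $\int_M|\bach_{g_0}|\,dV_{g_0}<\eta/2$. Our main task is to construct a metric $g$ with
\begin{equation}\label{e-goal}
S_g\equiv-1,\qquad \sup|\bach_g|<\eta,\qquad \int_M|\bach_g|\,dV_g<\eta,\qquad \WW(g)<\WW(M)+\eta.
\end{equation}
Fix $A\ge1$ with $A^{-4}\sup|\bach_{g_0}|<\eta$. There will be two small parameters, $r$ and $\delta$, chosen in this order. In this section, constants may depend on $g_0$ and $A$, but not on $r$ or $\delta$.

\subsection*{Step 2}
We construct a subsolution on the sphere $(\Sph^4,g_\delta)$ of Proposition \ref{p-sphere}. In the hyperbolic ball, fix a cutoff function $0\le\chi\le1$ supported in $\{|y|<R\}$ and equal to $1$ on $\{|y|\le R/2\}$. For $0<\tau<R/4$ set
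\[
Z=\Sph^4\setminus\{|y|<\tau\},\qquad w=1-\frac{\tau\chi(y)}{|y|}\quad\text{on }Z,
\]
with $w=1$ outside the ball. Then $0\le w\le1$ and $w=0$ on $\partial Z$, while $w\ge\frac12$ outside $\{|y|<2\tau\}$.

With $\lambda=2/(1-|y|^2)$, we have
\[
\Delta|y|^{-1}=\lambda^{-2}\big(-|y|^{-3}-2\lambda|y|^{-1}\big)<0.
\]
So $\Delta w\ge0$ where $|y|\le R/2$. Elsewhere $|\Delta w|\le C\tau$ and $w\ge\frac12$. Since $S\le-c_0$, we can fix $\tau$, independently of $\delta$, so that $6\Delta w-Sw\ge\frac{c_0}2w$ on $Z$. Setting $b=(c_0/2)^{1/2}$, we obtain
\begin{equation}\label{e-sub}
6\Delta(bw)-S\,bw\ge(bw)^3,\qquad \int_Z\big(6|\nabla w|^2+Sw^2\big)\,dV<0.
\end{equation}

\subsection*{Step 3}
We attach many copies of $Z$ to $M$. Let $p_1,\dots,p_N$ be a maximal set of points of $(M,g_0)$ at mutual distance at least $r$. Let $\rho_i$ be the $g_0$-distance from $p_i$, and put $\rho=\min_i\rho_i$ and $\sigma=r^3$. Then $N\le Cr^{-4}$ and $\rho\le r$.

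Fix a smooth function $0\le\zeta\le1$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. In normal coordinates $x$ at each $p_i$, with Euclidean metric $g_E$, replace $g_0$ by
\[
g_1=g_E+\zeta(|x|/\sigma)(g_0-g_E).
\]
The metric $g_1$ is flat on $\{\rho\le\sigma\}$ and equals $g_0$ on $\{\rho\ge2\sigma\}$. In between, $|\partial^k(g_1-g_E)|\le C\sigma^{2-k}$ for $0\le k\le4$. Hence
\begin{equation}\label{e-cut}
|\riem_{g_1}|\le C\ \text{ on }M,\qquad |\bach_{g_1}|\le C\sigma^{-2}\ \text{ on }\{\sigma\le\rho\le2\sigma\}.
\end{equation}

Replace each ball $\{\rho_i\le\sigma\}$ by a copy of $Z$, using the inversion $x=\sigma\tau\,y/|y|^2$. It identifies the hyperbolic annulus $\{\tau\le|y|<R\}$ conformally with the flat annulus $\{\sigma\tau/R<|x|\le\sigma\}$. The resulting manifold is the connected sum of $M$ with $N$ standard spheres, so it is diffeomorphic to $M$. The metrics $g_1$ and $g_\delta$ define a smooth conformal class on it.

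By \eqref{e-sub}, the quadratic form of the conformal Laplacian is negative on the function $w$, placed on one copy of $Z$ and extended by zero. Thus the class has negative Yamabe constant, and it contains a smooth metric $g$ with $S_g\equiv-1$ \cite{LP}. Conformal invariance and \eqref{e-cut} give
\begin{equation}\label{e-int}
\begin{aligned}
\int_M|\bach_g|\,dV_g&\le\int_M|\bach_{g_0}|\,dV_{g_0}+CN\sigma^2+N\delta,\\
\WW(g)&\le\WW(g_0)+CN\sigma^4+N\delta.
\end{aligned}
\end{equation}
Note that $N\sigma^2\le Cr^2$.

\subsection*{Step 4}
We bound the conformal factors from below. Write $g=U^2g_\delta$ on each copy of $Z$, and $g=u^2g_1$ on $\Omega=\{\rho\ge\sigma/2\}$. Applying Lemma \ref{l-comp} at a maximum point of $bw/U$ gives $U\ge bw$. In particular
\begin{equation}\label{e-U}
U\ge b/2\quad\text{on }Z\setminus\{|y|<2\tau\}.
\end{equation}
The sphere $|x|=\sigma/2$ is the sphere $|y|=2\tau$, and along it $|dy|^2=(4\tau/\sigma)^2|dx|^2$. Since $\lambda\ge2$, we obtain
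\begin{equation}\label{e-bdry}
u\ge4b\tau/\sigma\quad\text{on }\partial\Omega.
\end{equation}

Let $\kappa=\min\{\frac16,\frac23b\tau\}$ and $\phi(\rho)=\kappa\sigma^{-1}(\sigma/\rho)^{9/4}$. We claim that, for small $r$,
\begin{equation}\label{e-u}
u\ge v:=A+\phi(\rho)\quad\text{on }\Omega.
\end{equation}
On $\partial\Omega$ this follows from \eqref{e-bdry}, because there $v\le A+5\kappa/\sigma\le6\kappa/\sigma$.

Suppose now that $v/u$ attains its maximum at an interior point $p$. Choose $i$ with $\rho_i(p)=\rho(p)$, and let $v_i=A+\phi(\rho_i)$. The function $v_i$ is smooth near $p$, and $v_i\le v$ with equality at $p$. So $v_i/u$ has a local maximum at $p$.

The point $p$ is at distance at least $r/2$ from all the other $p_j$. Hence, near $p$, the metric $g_1$ is given by the formula of Step 3 in the chart centred at $p_i$. That formula preserves Gauss's identity $\sum_\beta g_{\alpha\beta}x^\beta=x^\alpha$. Thus, with respect to $g_1$, we have $|\nabla\rho_i|=1$ and $\Delta\rho_i=3/\rho_i+O(\rho_i)$ at $p$. It follows that, at $p$,
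\[
6\Delta v_i=6\Big(\frac9{16}+O(r)\Big)\frac{\phi}{\rho^2}\ge\frac{3\phi}{\rho^2}.
\]
On the other hand, since $\sigma/2\le\rho\le r$,
\[
\rho\,\phi\le2^{5/4}\kappa\le\frac12,\qquad
\frac{\phi}{\rho^2}\ge\kappa\,\sigma^{5/4}r^{-17/4}=\kappa\,r^{-1/2}.
\]
Therefore, for small $r$,
\[
S_{g_1}v_i+v_i^3\le(CA+4A^3)+C\phi+4\phi^3\le\frac{3\phi}{\rho^2},
\]
since each of the three terms is at most $\phi/\rho^2$. Lemma \ref{l-comp} gives $v(p)\le u(p)$, and this proves \eqref{e-u}.

\subsection*{Step 5}
We can now estimate $\bach_g$ by means of \eqref{e-conf}.
\begin{itemize}
\item On $\{\rho\ge2\sigma\}$ we have $u\ge A$, so $|\bach_g|\le A^{-4}\sup|\bach_{g_0}|<\eta$.
\item On $\{\sigma\le\rho\le2\sigma\}$ we have $u\ge\kappa/(5\sigma)$, so $|\bach_g|\le C\sigma^2$ by \eqref{e-cut}.
\item On each copy of $Z$, the tensor $\bach_g$ vanishes in the hyperbolic ball. Outside that ball, $|\bach_g|\le16b^{-4}\delta$ by \eqref{e-U}.
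\end{itemize}
Choose $r$ small, which fixes $N$, and then choose $\delta$ small. Together with \eqref{e-int}, these bounds give \eqref{e-goal}.

Finally, let $-a<0$ be a value of $f$, and take $\eta$ so small that
\[
\eta<\eps,\qquad 64a^2\eta<\eps,\qquad |t|\sqrt\eta<\tfrac14.
\]
By Lemma \ref{l-generic} we can perturb $g$ so that $\bach_g$ has no zeros, the three inequalities in \eqref{e-goal} persist, and $-2\le F_g\le-\frac12$. Lemma \ref{l-kw} then provides a metric with scalar-Bach curvature $f$ and $0<|\bach|<\eps$. It has the same values of $\int_M|\bach|\,dV$ and $\WW$ as $g$. Theorem \ref{t-main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{c-main}]
For (1), take $t=0$ and $f\equiv-1$, and interpolate between $L^1$ and $L^\infty$. For (2), replace the metric $g$ so obtained by $u^2g$, where $u^4=|\bach_g|/\|\bach_g\|_{L^1}$. The new metric has unit volume, and by \eqref{e-conf} its Bach tensor has constant norm $\|\bach_g\|_{L^1}<\eps$.
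\end{proof}

\begin{rem}\label{r-sharp}
If $F_g\ge0$, the Cauchy--Schwarz inequality shows that the Yamabe constant of $[g]$ is at least $-|t|\,\|\bach_g\|_{L^1}^{1/2}$. Suppose that $M$ has negative Yamabe invariant, as complex surfaces of general type do \cite{LeBrun}. Then, for every $t$ and every $f\ge0$, the conclusion of Theorem \ref{t-main} fails for small $\eps$.
\end{rem}

\section{Estimates on minimizing sequences}\label{s-min}

Here we prove Proposition \ref{p-min}. Take a smooth minimizing sequence $\gamma_j$ for $\WW$. Multiplying $\gamma_j$ by a large constant does not change $\WW(\gamma_j)$, so we may assume that
\begin{equation}\label{e-flat}
\operatorname{inj}(\gamma_j)\ge j,\qquad |\nabla^k\riem_{\gamma_j}|\le1/j\ \ (0\le k\le j),\qquad \|\bach_{\gamma_j}\|_{L^2}\le1/j.
\end{equation}
The last condition is possible because $\int|\bach|^2dV$ scales like length$^{-4}$. We write $\gamma=\gamma_j$. Unless otherwise indicated, norms, integrals, traces and adjoints refer to $\gamma$. Throughout, $j$ is large and \emph{all constants are independent of $j$}.

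Choose a maximal set of points at mutual distance at least $1$. Let $U_i$ and $U_i'$ be the balls of radii $1$ and $2$ centred at these points. The $U_i$ cover $M$, and each $U_i'$ meets a bounded number of the others. For a tensor field $T$, define
\[
\|T\|_k=\max_i\|T\|_{H^k(U_i)},\qquad [T]_k=\sum_i\|T\|_{H^k(U_i)}.
\]
Using $U_i'$ in place of $U_i$ gives uniformly equivalent norms. Moreover $\|T\|_{C^1}\le C\|T\|_4$ and $\|T\|_{L^1}\le C[T]_0$.

Let $h\in H^4$ be a trace-free symmetric tensor with $\|h\|_4$ small, and let $g=\gamma+h$. The first variation of $\WW$ at $g$ has the form $k\mapsto\int\langle\beta,k\rangle$. Here $\beta$ is obtained from $\bach_g$ by an invertible linear map depending pointwise on $h$. Let $E(h)$ be the trace-free part of $\beta$. The invariance of $\WW$ under conformal changes and diffeomorphisms gives
\begin{equation}\label{e-noether}
\langle\beta,g\rangle=0,\qquad \int\langle\beta,\mathcal L_Xg\rangle=0\quad\text{for all vector fields }X\in H^1.
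\end{equation}
The first identity says that $\operatorname{tr}\beta=-\langle E(h),h\rangle$. Hence
\begin{equation}\label{e-BE}
\int_M|\bach_g|_g\,dV_g\le C[E(h)]_0.
\end{equation}

In normal coordinates, $E(h)$ is a finite sum of terms $Q(x,h)\,\partial^{k_1}h\cdots\partial^{k_m}h$, with $m\ge0$, $k_l\ge1$ and $\sum k_l\le4$. The coefficients $Q$ are smooth, with uniform bounds. On a four-dimensional ball, $H^4\subset C^1\cap W^{2,4}$. Therefore $E$ is a smooth map from a ball of fixed radius for $\|\cdot\|_4$ into $L^2$, and its second derivative is uniformly bounded with respect to $\|\cdot\|_4$ and $\|\cdot\|_0$. In particular, the identities above extend by continuity from smooth $h$ to $h\in H^4$.

For a vector field $X$, let $DX$ be the trace-free part of $\mathcal L_X\gamma$, and let $JX=X+\nabla^*\nabla X$.

\begin{lemma}\label{l-lin}
For large $j$, the operator $L=E'(0)+DJD^*+1$ on trace-free symmetric tensors is an isomorphism $H^4\to L^2$, and $\|k\|_4\le C\|Lk\|_0$.
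\end{lemma}

\begin{proof}
Use normal coordinates and radially parallel frames centred at arbitrary points. By \eqref{e-flat}, the coefficients of $L$ converge smoothly on compact sets to those of the corresponding operator $L_0$ on $\RR^4$. Its full symbol is
\[
2\,\mathsf w(\xi)^*\mathsf w(\xi)+(1+|\xi|^2)\,\mathsf d(\xi)\mathsf d(\xi)^*+1\ \ge\ 1,
\]
where $\mathsf w$ and $\mathsf d$ are the symbols of the linearized Weyl tensor and of $D$. If $k$ is trace-free and $\mathsf d(\xi)^*k=0$, then $k(\xi,\cdot)=0$ and $|\mathsf w(\xi)k|^2=\frac12|\xi|^4|k|^2$. So the part of order four is positive definite for $\xi\ne0$. Thus $L$ is uniformly elliptic, and interior estimates give
\[
\|k\|_4\le C\big(\|Lk\|_0+\|k\|_0\big).
\]

Suppose that the asserted estimate fails. Along a subsequence there are then tensors $k_j$ with $\|k_j\|_0=1$ and $\|Lk_j\|_0\to0$. Centre the coordinates at a ball $U_i$ on which the maximum defining $\|k_j\|_0$ is attained. A further subsequence converges, weakly in $H^4_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to a nonzero solution of $L_0k=0$ on $\RR^4$. Its $L^2$ norms on unit balls are bounded, so it is a tempered distribution. The symbol of $L_0$ is everywhere invertible, so the Fourier transform gives $k=0$, a contradiction.

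Finally, $E'(0)$ is a Hessian, so $L$ is formally self-adjoint. Being elliptic and injective, it is an isomorphism.
\end{proof}

We now introduce a parameter $z=(c,d)$, where $c\in L^2$ is a trace-free symmetric tensor and $d\in H^3$ is a vector field. We use the norm $\|z\|=\|c\|_0+\|d\|_3$, and we set
\[
\mathcal F(h,z)=\WW(\gamma+h)+\frac12\int|h-c|^2+\frac12\int\big(|D^*h-d|^2+|\nabla(D^*h-d)|^2\big).
\]
The tensor $h$ is a critical point of $\mathcal F(\cdot,z)$ exactly when
\begin{equation}\label{e-EL}
E(h)+DJD^*h+h=c+DJd.
\end{equation}
At $z_0=(E(0),0)$ this equation has the solution $h=0$. We apply the inverse function theorem, using Lemma \ref{l-lin} and the uniform bound on $E''$. For every sufficiently small $\varrho>0$, independent of $j$, it yields a smooth family of solutions $h(z)$ on the ball $\|z-z_0\|<3\varrho$, with $h(z_0)=0$ and $\|h(z)\|_4\le C\varrho$. The number $\varrho$ will be fixed in Lemma \ref{l-gauge}.

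Let $\Psi(z)=\mathcal F(h(z),z)$. Since smooth metrics are dense in $H^4$, and by \eqref{e-flat},
\[
\Psi(z)\ge\WW(\gamma+h(z))\ge\WW(M),\qquad \Psi(z_0)\le\WW(\gamma)+Cj^{-2}.
\]
Hence the positive numbers $\eta_j=\Psi(z_0)-\WW(M)+1/j$ tend to zero.

Ekeland's principle \cite{Ekeland} states the following. Let $\Psi$ be continuous and bounded below on a complete metric space, with $\Psi(z_0)\le\inf\Psi+\eta_j$. Then there is a point $z$, within distance $\varrho$ of $z_0$, such that $\Psi(z)\le\Psi(z_0)$ and $\Psi(z')\ge\Psi(z)-(\eta_j/\varrho)\operatorname{dist}(z,z')$ for all $z'$. We apply it on the closed ball of radius $2\varrho$ around $z_0$. It gives an interior point $z=(c,d)$ with
\begin{equation}\label{e-ek}
\Psi(z)\le\Psi(z_0),\qquad \|\Psi'(z)\|\le\lambda_j:=\eta_j/\varrho.
\end{equation}
From now on $h=h(z)$ and $g=\gamma+h$. Put
\[
\mu=h-c\in L^2,\qquad V=J(D^*h-d)\in H^1.
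\]
Equation \eqref{e-EL} becomes
\begin{equation}\label{e-split}
E(h)+DV+\mu=0.
\end{equation}

Because $h$ is critical for $\mathcal F(\cdot,z)$, we have $\Psi'(z)(\dot c,\dot d)=-\int\langle\mu,\dot c\rangle-\int\langle V,\dot d\rangle$. We claim that
\begin{equation}\label{e-dual}
[\mu]_0\le C\lambda_j,\qquad \sum_i\|V\|_{H^{-3}(U_i')}\le C\lambda_j,
\end{equation}
where $H^{-3}$ is the dual of $H^3_0$. For the first bound, test with $\dot c=\sum_i\mathbf 1_{U_i}\,\mu/\|\mu\|_{L^2(U_i)}$, omitting the indices for which $\mu=0$ on $U_i$. For the second, test with $\dot d=\sum_i\psi_i$, where $\psi_i$ is a unit vector of $H^3_0(U_i')$ at which the dual norm of $V$ is attained. By bounded overlap, $\|\dot c\|_0\le C$ and $\|\dot d\|_3\le C$. So \eqref{e-dual} follows from \eqref{e-ek}.

It remains to control the gauge term $DV$ in \eqref{e-split}. This is where the divergence-free property of the Bach tensor enters.

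\begin{lemma}\label{l-gauge}
If $\varrho$ is sufficiently small, independently of $j$, then $[V]_1\le C\lambda_j$.
\end{lemma}

\begin{proof}
For a vector field $X\in H^1$, let $KX=\mathcal L_Xg-\frac14\operatorname{tr}(\mathcal L_Xg)\,g$. Since $\operatorname{tr}g=4$, this tensor is trace-free. Since $\|h\|_{C^1}\le C\varrho$, it satisfies
\[
|KX-DX|\le C\varrho\,\big(|X|+|\nabla X|\big).
\]
By \eqref{e-noether}, $\int\langle E(h),KX\rangle=\int\langle\beta,KX\rangle=0$. Thus \eqref{e-split} gives
\begin{equation}\label{e-weak}
\int\langle DV,DX\rangle=-\int\langle\mu,KX\rangle-\int\langle DV,KX-DX\rangle.
\end{equation}

Take $X=\chi^2V$, where $0\le\chi\le1$ is supported in $U_i'$, equals $1$ on $U_i$, and satisfies $|\nabla\chi|\le C$. Integration by parts gives, for every vector field $Y\in H^1$,
\[
\int|DY|^2=\int\big(2|\nabla Y|^2+(\operatorname{div}Y)^2-2\ricc(Y,Y)\big).
\]
Applying this to $Y=\chi V$, we find
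\[
\int\langle DV,D(\chi^2V)\rangle\ge\int|D(\chi V)|^2-C\int_{U_i'}|V|^2\ge\int\chi^2|\nabla V|^2-C\int_{U_i'}|V|^2.
\]
The right-hand side of \eqref{e-weak} is at most
\[
C\int\big(|\mu|+\varrho|\nabla V|\big)\,\chi\,\big(\chi|\nabla V|+|V|\big).
\]
We fix $\varrho$ so small that, by Young's inequality, the gradient terms can be absorbed. This yields
\[
\|V\|_{H^1(U_i)}\le C\big(\|\mu\|_{L^2(U_i')}+\|V\|_{L^2(U_i')}\big).
\]

The balls $U_i'$ are uniformly close to a Euclidean ball, and the embedding $H^1\subset L^2$ is compact. So for every $\theta>0$ we have Ehrling's inequality
\[
\|V\|_{L^2(U_i')}\le\theta\|V\|_{H^1(U_i')}+C_\theta\|V\|_{H^{-3}(U_i')},
\]
with $C_\theta$ independent of $i$ and $j$. Summing over $i$ and using \eqref{e-dual}, we get
\[
[V]_1\le C\theta\,[V]_1+C(1+C_\theta)\lambda_j.
\]
The lemma follows by taking $\theta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-min}]
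By \eqref{e-BE}, \eqref{e-split}, \eqref{e-dual} and Lemma \ref{l-gauge},
\[
\int_M|\bach_g|_g\,dV_g\le C\big([V]_1+[\mu]_0\big)\le C\eta_j/\varrho\longrightarrow0.
\]
By \eqref{e-ek}, $\WW(g)\le\Psi(z_0)\le\WW(M)+\eta_j$. The metric $g$ is only of class $H^4$. However, both $\WW$ and $\int_M|\bach|\,dV$ are continuous in the $H^4$ topology, so for each $j$ we may take as $g_j$ a sufficiently close smooth approximation of $g$.
\end{proof}

\end{document}
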